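\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\Pb}{\mathsf{P}}
\newcommand{\EV}{\mathsf{E}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Xb}{\mathbf{X}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\LCPFA}{\mathsf{LCPFA}}
\newcommand{\STADD}{\mathsf{STADD}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\vae}{\varepsilon}
\newcommand{\wT}{\widetilde T}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The false alarm law of the weighted Shiryaev--Roberts procedure for general stochastic models with a composite post-change hypothesis}
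\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The distribution of the time to false alarm of the weighted Shiryaev--Roberts procedure is determined for general non-i.i.d.\ models with an unknown post-change parameter. The conditions known to give asymptotic optimality do not make this time exponential: under them the possible limit laws are exactly the laws with hazard rate at most one. Under stability and renewal conditions on the log-likelihood ratio, we prove that the local conditional false alarm probability is asymptotically constant, uniformly over the infinite horizon, and we identify the constant. This gives the exponential limit and the exact asymptotics of the average run length. The pre-change process need not be stationary, Markov or mixing. A uniform renewal theorem verifies the conditions for random coefficient autoregressions, ARMA processes and hidden Markov models. We also show that in every model a predictable lowering of the threshold gives any prescribed average run length to within one observation. The resulting false alarm time is asymptotically exponential if and only if the stationary detection delay is negligible compared with the average run length.
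\end{abstract}

\section{Introduction and basic notation}\label{sec:intro}

For dependent data, much more is known about how quickly likelihood ratio procedures react to a change than about how they behave when there is none. First-order optimality has been established in great generality \cite{Lai98,PT18,PT19,TNB}, but the thresholds in these results come from one-sided martingale bounds, which say little about the actual false alarm time. This article determines the law of that time for the weighted Shiryaev--Roberts (WSR) procedure.

Let $X_1,X_2,\dots$ be the observations and $X_0$ an optional initial state. Put $\Xb^n=(X_0,\dots,X_n)$ and $\Fc_n=\sigma(\Xb^n)$. Under the no-change measure $\Pb_\infty$, the conditional density of $X_n$ given $\Xb^{n-1}$ is $\psi_n$. Under $\Pb_{k,\theta}$, which describes a change at $\nu=k\ge0$ with parameter $\theta\in\Theta$, it is $\psi_n$ for $n\le k$ and $f_{\theta,n}$ for $n>k$. The density $f_{\theta,n}$ may depend on $k$, and it vanishes wherever $\psi_n$ does. The log-likelihood ratio (LLR) of $\Pb_{k,\theta}$ to $\Pb_\infty$ on $\Fc_n$ is
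\[
Z^k_n(\theta)=\sum_{j=k+1}^n z_j(\theta),\qquad z_j(\theta)=\log\frac{f_{\theta,j}(X_j|\Xb^{j-1})}{\psi_j(X_j|\Xb^{j-1})}.
\]
The false alarm risk of a stopping time $\tau\ge1$ is measured either by the average run length (ARL) $\EV_\infty\tau$ or by the local conditional probability of false alarm
\[
\LCPFA_{n,m}(\tau)=\Pb_\infty(\tau\le n+m\mid\tau>n).
\]
The ARL is informative when $\tau$ is nearly exponential, and it can be misleading otherwise \cite{Mei08}.

For i.i.d.\ data, Pollak \cite{Pollak87} found the asymptotics of the ARL of Shiryaev--Roberts procedures, and exponentiality was proved by Yakir \cite{Yakir95} and by Pollak and Tartakovsky \cite{PoTa09}. See \cite{Polun17} for Brownian motion, and \cite{GoPo97,Yakir98} for invariant statistics of independent observations. Results for dependent observations rest on a Markov structure. They concern maximal segmental sums \cite{KaDe92}, scan statistics of Markov random walks \cite{ChanLai03}, and operating characteristics in hidden Markov models with known parameters \cite{Fuh04}. For general statistics of Shiryaev--Roberts type with threshold $A$, one has the inequality $A\,\Pb_\infty(\tau\le n)\le\EV_\infty\min(\tau,n)$, which Ramdas \cite{Ramdas26} showed to be the only restriction on the law in that class.

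Pergamenchtchikov and Tartakovsky \cite{PT19} proved first-order optimality of the WSR procedure for general models, with $\LCPFA_{n,m}$ controlled for $n$ in a finite initial range. They point out (Section~8, Remark~2) that the asymptotic law of its false alarm time is unknown outside the i.i.d.\ case, so that the meaning of the ARL is in doubt. We answer this question in three parts.

First, in an arbitrary model the false alarm law is determined by the post-change overshoot, up to an error of the order of the delay divided by the threshold. This gives a necessary and sufficient condition for exponentiality. It also shows that the hypotheses of \cite{PT19} allow every limit law with hazard rate at most one, and no other (Theorem~\ref{th:general}).

Second, a predictable lowering of the threshold removes the effect of the overshoot in every model. The ARL can then be prescribed to within one observation, and exponentiality becomes equivalent to fast detection (Theorem~\ref{th:cal}).

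Third, and this is the main result, under stability and renewal conditions on the LLR the unmodified WSR stopping time $T_a$ with threshold $e^a$ satisfies
\begin{equation}\label{eq:headline}
\sup_{n\ge0}\left|\frac{e^a}{\zeta m}\,\LCPFA_{n,m}(T_a)-1\right|\to0,\qquad \EV_\infty T_a\sim\frac{e^a}{\zeta}\qquad(a\to\infty,\ a\ll m\ll e^a),
\end{equation}
with an identified constant $\zeta$ (Theorems~\ref{th:main} and~\ref{th:renewal}). This is stronger than an exponential limit, because it includes times $n$ to which survival is arbitrarily unlikely.

The starting point is the change of measure of Yakir \cite{Yakir95} and Siegmund and Yakir \cite{SiYa00}. It is usually applied to short blocks, which are then combined using their near-independence. We apply it on the whole time axis and obtain an equation for the survival function. Solving this equation replaces all mixing assumptions.

Section~\ref{sec:PF} defines the procedures and the problems. Section~\ref{sec:arb} treats arbitrary models, and Section~\ref{sec:main} contains the main theorem and its consequences for minimax optimality. Section~\ref{sec:ren} gives sufficient conditions for processes with fading memory. Examples and remarks follow in Sections~\ref{sec:ex} and~\ref{sec:rem}.

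\section{Problem formulation and the detection procedures}\label{sec:PF}

Let $\Theta$ be a separable metric space, with distance written $|u-\theta|$, and let $W$ be a probability distribution that gives positive mass to every ball $\Gamma_\delta(\theta)=\{u:|u-\theta|<\delta\}$. Put
\[
\Lambda_n^k=\int e^{Z^k_n(u)}\dd W(u),\qquad R_n(u)=\sum_{k=0}^{n-1}e^{Z^k_n(u)},\qquad R_n=\int R_n(u)\dd W(u)=\sum_{k=0}^{n-1}\Lambda^k_n,
\]
with $R_0=0$. The mixture $\Pb_k=\int\Pb_{k,\theta}\dd W(\theta)$ has density $\Lambda_n^k$ on $\Fc_n$, and $R_n-n$ is a $\Pb_\infty$-martingale. Throughout, $A=e^a\ge1$. The \emph{WSR procedure} is
\begin{equation}\label{eq:WSR}
T_a=\inf\{n\ge1:R_n\ge A\}.
\end{equation}
We consider three problems.

\medskip\noindent{\sl Limit Law Problem}: find the limit laws of $T_a/A$ under $\Pb_\infty$ as $a\to\infty$.

\medskip\noindent{\sl Calibration Problem}: for an arbitrary model, find a rule that stops no later than $T_a$ and has ARL close to $A$ and a nearly geometric false alarm law.

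\medskip\noindent{\sl Infinite Horizon Problem}: decide when $\LCPFA_{n,m}(T_a)\sim m/\EV_\infty T_a$ uniformly in $n\ge0$.

\medskip
For the second problem we keep the statistic and lower the threshold until the conditional mean of $R_n$, given an alarm, equals $A$. This is a barycentre rule in the spirit of Az\'ema and Yor \cite{AzYo79}. A different way of removing the overshoot, for sequential tests, is given in \cite{FiRa24}.

Let $q_n$ be the nonincreasing quantile function of the $\Pb_\infty$-law of $R_n$ given $\Fc_{n-1}$, so that $\int_0^1q_n=1+R_{n-1}$. Let $\upsilon_n$ be the upper-tail $p$-value of $R_n$ under this law. At atoms it is randomized by independent uniform variables, which we add to the filtration. Thus $\upsilon_n$ is conditionally uniform and $R_n=q_n(\upsilon_n)$ under $\Pb_\infty$. The \emph{calibrated WSR procedure} is
\begin{equation}\label{eq:calrule}
\wT_a=\inf\{n\ge1:\upsilon_n\le p_n\},\qquad p_n=\max\Big\{p\in[0,1]:\int_0^pq_n(v)\dd v\ge Ap\Big\}.
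\end{equation}
Since $p_n\ge\Pb_\infty(R_n\ge A|\Fc_{n-1})$, we have $\wT_a\le T_a$, so the calibration increases no detection delay. If $1+R_{n-1}<A$, then $\int_0^{p_n}q_n=Ap_n$. Otherwise $p_n=1$, and this integral lies in $[A,A+1]$ on $\{\wT_a\ge n\}$. Hence
\begin{equation}\label{eq:bary}
A\,\Pb_\infty(\wT_a=n)\le\EV_\infty[R_n;\wT_a=n]\le(A+1)\,\Pb_\infty(\wT_a=n),\qquad n\ge1.
\end{equation}

\section{The false alarm law in arbitrary models}\label{sec:arb}

For the stopping time $\tau$ under discussion, write
\begin{equation}\label{eq:sd}
s_n=\Pb_\infty(\tau>n),\qquad d_n=\sum_{k<n}\Pb_k(\tau>n)=\EV_\infty[R_n;\tau>n].
\end{equation}
The number $d_n$ measures the detection delay, since $d_n\le\sum_{j\ge1}\sup_k\Pb_k(\tau-k>j)$. Both procedures lead to the following equation.

\begin{lemma}\label{lem:ode}
Suppose that $\zeta_k\in[0,1]$, $r_n\ge0$ and
\begin{equation}\label{eq:ode}
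A(1-s_n)=\sum_{k<n}\zeta_ks_k-r_n,\qquad n\ge0.
\end{equation}
Then $\big|s_n-\prod_{k<n}(1-\zeta_k/A)\big|\le A^{-1}\max_{j\le n}r_j$.
\end{lemma}

\begin{proof}
The sequence $g_n=s_n-r_n/A$ satisfies $g_0=1$ and $g_{n+1}=g_n-\zeta_ns_n/A$. So $w_n=\prod_{k<n}(1-\zeta_k/A)-g_n$ satisfies $w_0=0$ and
\[
w_{n+1}=(1-\zeta_n/A)\,w_n+(\zeta_n/A)\,(r_n/A).
\]
Hence $0\le w_n\le\max_{j\le n}r_j/A$. The difference to be bounded equals $r_n/A-w_n$.
\end{proof}

\subsection{The WSR procedure}

For $\tau=T_a$, define
\begin{equation}\label{eq:zetak}
\zeta_k=\EV_k[A/R_{T_a}\mid T_a>k],\qquad H_a(t)=\frac1A\sum_{k<tA}\zeta_k ,
\end{equation}
where $A/R_{T_a}=0$ if $T_a=\infty$, and $\zeta_k=0$ if $s_k=0$. The only assumption needed is that detection is faster than a false alarm.

\medskip\noindent$(\A_0)$ \emph{For $W$-almost every $\theta$ and every $\vae>0$, $\ \sup_k\Pb_{k,\theta}(T_a-k>\vae A)\to0$ as $a\to\infty$.}

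\medskip
For comparison, the hypotheses of \cite{PT19} are a right-tail condition, which follows from $(\A_1)$ below, and the left-tail condition $(\A_2(r))$. Here $I_\theta$ is positive and continuous.

\medskip\noindent$(\A_1)$ \emph{$n^{-1}Z^k_{k+n}(\theta)\to I_\theta$ almost surely under $\Pb_{k,\theta}$, for all $k$ and $\theta$.}

\medskip\noindent$(\A_2(r))$ \emph{For all $\theta$ and $\vae>0$,}
\[
\lim_{\delta\to0}\sum_{n\ge1}n^{r-1}\sup_k\Pb_{k,\theta}\Big(\inf_{u\in\Gamma_\delta(\theta)}Z^k_{k+n}(u)<n(I_\theta-\vae)\Big)<\infty .
\]
Condition $(\A_2(1))$ implies $(\A_0)$, because $\log R_{k+n}\ge\log W(\Gamma_\delta(\theta))+\inf_{u\in\Gamma_\delta(\theta)}Z^k_{k+n}(u)$.

\begin{theorem}\label{th:general}
{\bf(i)} In every model, for all $a$ and $n$,
\[
\Big|\Pb_\infty(T_a>n)-\prod_{k<n}\Big(1-\frac{\zeta_k}{A}\Big)\Big|\le\frac1A\max_{j\le n}d_j .
\]
{\bf(ii)} Under $(\A_0)$, $\Pb_\infty(T_a>tA)=e^{-H_a(t)}+o(1)$ for every $t>0$. In particular, $T_a/A$ is asymptotically exponential with rate $c$ if and only if $H_a(t)\to ct$ for every $t>0$. Every sequence of thresholds tending to infinity has a subsequence along which
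\begin{equation}\label{eq:hazard}
\Pb_\infty(T_a>tA)\to\exp\Big\{-\int_0^t\lambda(v)\dd v\Big\},\qquad t>0,
\end{equation}
for some measurable $\lambda:[0,\infty)\to[0,1]$.

\noindent{\bf(iii)} Every such $\lambda$ occurs in \eqref{eq:hazard} for some sequence of thresholds in a model with i.i.d.\ pre-change observations and a simple post-change hypothesis that satisfies $(\A_1)$ and $(\A_2(r))$ for all $r$.
\end{theorem}

\begin{proof}
(i) Write $T=T_a$. Since $R_j=\sum_{k<j}\Lambda^k_j$,
\[
A\,\Pb_\infty(T=j)=\EV_\infty[R_j\cdot A/R_j;\,T=j]=\sum_{k<j}\EV_k[A/R_T;\,T=j].
\]
Sum over $j\le n$ and use $\Pb_k(T>k)=s_k$. This gives \eqref{eq:ode} with
\begin{equation}\label{eq:rn}
r_n=\sum_{k<n}\EV_k[A/R_T;\,T>n]\in[0,d_n],
\end{equation}
and Lemma~\ref{lem:ode} applies.

(ii) For $n\le tA$ we have $d_n\le\vae A+tA\int\sup_k\Pb_{k,\theta}(T-k>\vae A)\dd W(\theta)$. By dominated convergence,
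\begin{equation}\label{eq:dsmall}
\max_{n\le tA}d_n=o(A).
\end{equation}
The first two claims now follow from (i). The function $H_a$ is nondecreasing and $H_a(t')-H_a(t)\le t'-t+1/A$ for $t'>t$, which gives the last claim.

(iii) Let $\lambda_i(t)=\max\{1/i,\ i\int_t^{t+1/i}\lambda\}$. This function is $i$-Lipschitz, and $\lambda_i\to\lambda$ locally in $L^1$. Let $a_i=10\cdot2^i$ and $A_i=e^{a_i}$. Take $X_n$ uniform on $[0,1]$ before the change, and conditionally uniform on $[0,e^{-c_n}]$ after it. Then $R_n$ equals either $0$ or $(1+R_{n-1})e^{c_n}$, and it always equals the latter after the change. Put $c_n=1$, except when $1+R_{n-1}$ lies in one of the intervals $[e^{-3}A_i,e^{-1}A_i)$. In that case put
\[
c_n=\log\frac{A_i}{\lambda_i(n/A_i)\,(1+R_{n-1})}\in(1,\,3+\log i].
\]
An ordinary step multiplies $1+R_n$ by less than $e^2$, and a step from the $i$th interval lands below the next one. So no interval is skipped, and the level $A_i$ is first reached by a step from the $i$th interval. Thus $A_i/R_T=\lambda_i(T/A_i)$ for $T=T_{a_i}$. Under $\Pb_k$ we have $T\le k+a_i$, whence $|\zeta_k-\lambda_i(k/A_i)|\le ia_i/A_i$ and $H_{a_i}(t)\to\int_0^t\lambda$.

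After the change $Z^k_{k+n}\ge n$, which gives $(\A_2(r))$. Moreover $R_n$ increases, so each interval is used at most once. As $a_i$ grows geometrically, $O(\log n)$ intervals are used in $n$ steps. This gives $(\A_1)$ with $I_\theta=1$, and (ii) completes the proof.
\end{proof}

\subsection{The calibrated procedure}

Define the stationary average detection delay by $\STADD(\tau)=\sum_{k\ge0}\EV_k(\tau-k)^+/\EV_\infty\tau$, as in \cite{PoTa09b}. It is a weighted average of the conditional delays $\EV_k[\tau-k|\tau>k]$.

\begin{theorem}\label{th:cal}
In every model, the following hold with $\gamma=\EV_\infty\wT_a$.

\noindent{\bf(i)} $A\le\gamma\le A+1$, and $\big|\Pb_\infty(\wT_a>n)-(1-1/A)^n\big|\le(1+\max_{j\le n}d_j)/A$ for all $n$.

\noindent{\bf(ii)} The variance of the false alarm time is tied to the delay by
\[
\left|1-\frac{\Var_\infty\wT_a}{\gamma^2}-\frac{2\,\STADD(\wT_a)}{\gamma}\right|\le\frac3\gamma .
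\]
{\bf(iii)} Under $\Pb_\infty$, $\wT_a/A$ converges to the standard exponential law if and only if $\STADD(\wT_a)=o(A)$. This is so under $(\A_0)$.
\end{theorem}

\begin{proof}
Write $\tau=\wT_a$. Optional stopping of $R_n-n$ gives
\begin{equation}\label{eq:os}
\sum_{k<n}s_k=\EV_\infty[R_\tau;\tau\le n]+d_n .
\end{equation}
Since $d_n\le As_n$, the right side is at most $A+1$ by \eqref{eq:bary}. Hence $\gamma<\infty$, $d_n\to0$, and $\gamma=\EV_\infty R_\tau\in[A,A+1]$. Also, \eqref{eq:os} is \eqref{eq:ode} with $\zeta_k\equiv1$ and $r_n=d_n+\EV_\infty[R_\tau-A;\tau\le n]\in[0,d_n+1]$. This proves (i).

Subtracting \eqref{eq:os} from its limit gives
\begin{equation}\label{eq:tail}
\sum_{k\ge n}s_k=\EV_\infty[R_\tau;\tau>n]-d_n\in[As_n-d_n,\ (A+1)s_n].
\end{equation}
So the left side shrinks at least by the factor $A/(A+1)$ at each step, and every moment of $\tau/A$ is bounded in $a$. Now sum \eqref{eq:tail} over $n\ge0$. Since $\sum_nd_n=\gamma\,\STADD(\tau)-\gamma$,
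\[
\tfrac12\EV_\infty[\tau(\tau+1)]=\EV_\infty[\tau R_\tau]-\gamma\,\STADD(\tau)+\gamma .
\]
By \eqref{eq:bary} and (i), $|\EV_\infty[\tau R_\tau]-\gamma^2|\le\gamma$. This proves (ii).

If $\tau/A$ is asymptotically standard exponential, its variance tends to $1$, and (ii) gives $\STADD(\tau)=o(A)$. Conversely, if $\STADD(\tau)=o(A)$, then $d_{\lfloor tA\rfloor}/A\to0$ in $L^1(\mathrm dt)$. By \eqref{eq:os} and \eqref{eq:bary}, any limiting distribution function $F$ of $\tau/A$ then satisfies $\int_0^t(1-F)=F(t)$ for almost all $t$. Hence $F(t)=1-e^{-t}$. Under $(\A_0)$ the convergence follows from (i), \eqref{eq:dsmall} and $\wT_a\le T_a$.
\end{proof}

\section{Constant false alarm rate over the infinite horizon}\label{sec:main}

\subsection{Conditions and the main result}

From now on $\Theta$ is compact, and $f_{\theta,n}$ does not depend on the change point. Let $\Q_{n,\theta}$ denote conditional probability and expectation given the history $\Xb^n$, when a change with parameter $\theta$ has occurred at or before time $n$. Let $\Q_{n,\infty}$ denote the same under $\Pb_\infty$. We assume that there are adapted sequences $V_n\ge1$ and $h_n\ge0$, and constants $K\ge1$ and $0<\rho<1$, with the properties below. A convergence is called \emph{locally uniform} if, for each $M$, it is uniform over all $n\ge0$ and all histories with $V_n\le M$.

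\medskip\noindent$(\B_1)$ \emph{$\EV_\infty V_0<\infty$, and $\Q_{n,\theta}[V_{n+j}]\le K(\rho^jV_n+1)$ for all $n,j\ge0$ and $\theta\in\Theta\cup\{\infty\}$.}

\medskip\noindent$(\B_2)$ \emph{For all $n$ and $\theta\in\Theta$, $\Q_{n,\theta}[h_{n+1}^2]\le KV_n$, and $\Q_{n,\theta}$-almost surely}
\[
|z_{n+1}(u)|\le h_{n+1},\qquad|z_{n+1}(u)-z_{n+1}(u')|\le h_{n+1}|u-u'|\qquad(u,u'\in\Theta).
\]

\noindent$(\B_3)$ \emph{There is a function $I(\theta,u)$ such that $I_\theta=I(\theta,\theta)$ satisfies $I_*=\inf_\theta I_\theta>0$ and $I(\theta,u)<I_\theta$ for $u\ne\theta$, and such that for every $\vae>0$}
\[
\lim_{J\to\infty}\Q_{n,\theta}\Big(|Z^n_{n+j}(u)-jI(\theta,u)|\le\vae j\ \text{ and }\ \sum_{l=1}^jh_{n+l}\le Kj\ \text{ for all }j\ge J\Big)=1,
\]
\emph{locally uniformly and uniformly in $\theta,u\in\Theta$.}

\medskip
H\"older continuity in $(\B_2)$ is covered by a change of metric. For a real sequence $x$, let $\kappa_b(x)$ be the overshoot $x_j-b$ at the first index $j$ with $x_j\ge b$. Put
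\[
\phi_{n,\theta}(b)=\Q_{n,\theta}\big[e^{-\kappa_b(x)}\big],\qquad x=(Z^n_{n+j}(\theta))_{j\ge0}.
\]

\noindent$(\B_4)$ \emph{For $W$-almost every $\theta$, $\phi_{n,\theta}(b)$ converges locally uniformly to a number $\zeta_\theta>0$ as $b\to\infty$.}

\medskip
Only the moment bound $(\B_1)$ refers to the behavior of the observations under $\Pb_\infty$.

\begin{theorem}\label{th:main}
Assume $(\B_1)$--$(\B_3)$. Let $a\to\infty$, and let the window $m=m_a$ satisfy $m/a\to\infty$ and $m/A\to0$.

\noindent{\bf(i)} For the calibrated procedure,
\[
\sup_{n\ge0}\Big|\frac Am\,\LCPFA_{n,m}(\wT_a)-1\Big|=O\Big(\frac am+\frac mA\Big).
\]
{\bf(ii)} If $(\B_4)$ also holds, then the WSR procedure satisfies \eqref{eq:headline} with
\[
\zeta=\int_\Theta\zeta_\theta\dd W(\theta).
\]
Moreover, $\EV_\infty\exp\{t\zeta T_a/A\}\to1/(1-t)$ for every $t<1$. In particular, $T_a/\EV_\infty T_a$ converges to the standard exponential law, together with all its moments.
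\end{theorem}

\subsection{Proof of the main result}

Below, $c$ and $C$ are positive constants that depend only on the model and on $W$. Fix $j_0$ with $K\rho^{j_0}\le1/4$, and put $\delta_0=I_*/(4K)$. By $(\B_2)$ and $(\B_3)$, the function $I(\theta,\cdot)$ is $K$-Lipschitz and bounded by $K$. In particular $\delta_0\le1/4$. For a given $\theta$, let $G_n(\vae,J)$ be the event that
\begin{equation}\label{eq:G}
|Z^n_{n+j}(u)-jI(\theta,u)|\le\vae j+2KJ,\qquad\sum_{l=1}^jh_{n+l}\le K(j+J)\qquad\text{for all }j\ge0,\ u\in\Theta .
\end{equation}
Apply $(\B_3)$, with $\vae/2$, on a finite $\vae/(4K)$-net of $\Theta$. This shows that $\Q_{n,\theta}(G_n(\vae,J))\to1$ as $J\to\infty$, locally uniformly and uniformly in $\theta$.

The first lemma shows that conditioning on survival, however long, does not destabilize the model.

\begin{lemma}\label{lem:surv}
Assume $(\B_1)$--$(\B_3)$, and let $\tau$ be $T_a$ or $\wT_a$. For all large $a$, all $k,j\ge0$ and all $\theta\in\Theta$, we have $s_k>0$ and
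\begin{gather}
\Pb_{k,\theta}(\tau>k+j\mid\Fc_k)\le2V_k\,e^{-cj/a},\label{eq:delay}\\
\EV_\infty[V_k\mid\tau>k]\le C,\qquad \EV_\infty[R_k\mid\tau>k]=d_k/s_k\le Ca.\label{eq:cond}
\end{gather}
\end{lemma}

\begin{proof}
By compactness, $w=\inf_\theta W(\Gamma_{\delta_0}(\theta))>0$. Choose $J$ so that $G_n(I_*/4,J)$ fails with conditional probability at most $1/(8K)$ whenever $V_n\le8K$. Let $L=\lceil4a/I_*\rceil$. On that event, $\log\Lambda^n_{n+L}\ge\log w+LI_*/2-2KJ\ge a$ for large $a$. Hence $\Q_{n,\theta}(\Lambda^n_{n+L}<A)\le V_n/(8K)$ for every history. By $(\B_1)$,
\[
\Q_{n,\theta}[V_{n+2L};\,\Lambda^n_{n+L}<A]\le2K^2\rho^LV_n+V_n/8\le V_n/2 .
\]
Iterating over $n=k,k+2L,\dots$ gives $\Pb_{k,\theta}(T_a>k+2Li\mid\Fc_k)\le2^{-i}V_k$, and \eqref{eq:delay} follows.

For $T_a$ put $g_n=s_n-r_n/A$, with $r_n$ from \eqref{eq:rn}. For $\wT_a$ put $g_n=A^{-1}\sum_{k\ge n}s_k$ and recall \eqref{eq:tail}. In both cases
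\[
s_n-d_n/A\le g_n\le(1+1/A)s_n,\qquad g_{n+1}\ge g_n-s_n/A,\qquad g_0\ge1 .
\]
We prove by induction that $d_n\le As_n/2$. Suppose that this holds for all $k<n$, and that $A\ge6$. For these $k$ we have $s_k\le2g_k$, so $g_{k+1}\ge(1-2/A)g_k\ge e^{-3/A}g_k$. Therefore $s_n>0$ and
\begin{equation}\label{eq:ratio}
s_k\le\tfrac52\,e^{3(l-k)/A}s_l,\qquad k\le l\le n .
\end{equation}
Let $a$ be so large that $\frac52e^{3j_0/A}\le3$, and put $v_l=\EV_\infty[V_l|\tau>l]$. For $l<j_0$, $l\le n$, we have $v_l\le6K\,\EV_\infty V_0$. For $j_0\le l\le n$,
\[
v_ls_l\le\EV_\infty[V_l;\tau>l-j_0]\le(v_{l-j_0}/4+K)\,s_{l-j_0},
\]
so $v_l\le\frac34v_{l-j_0}+3K$. Hence $v_l\le C_1:=12K\,\EV_\infty V_0$ for all $l\le n$. Finally, by \eqref{eq:delay} and \eqref{eq:ratio},
\[
d_n\le2C_1\sum_{k<n}s_ke^{-c(n-k)/a}\le5C_1s_n\sum_{j\ge1}e^{(3/A-c/a)j}\le C_2\,a\,s_n .
\]
The constant $C_2$ does not depend on $n$. So the induction closes as soon as $C_2a\le A/2$, and \eqref{eq:cond} has been proved along the way.
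\end{proof}

Next we need a nonlinear renewal argument. The usual theory \cite{LaSi77,Melfi92} requires the perturbation to be nearly constant over the whole range of likely passage times. We use only that its increments are small, as in renewal theory for asymptotically homogeneous chains \cite{Korsh08}. This is why no smoothness of $W$ is needed. Call a time $j$ \emph{good} if $V_j\le4K$.

\begin{lemma}\label{lem:entr}
Assume $(\B_1)$--$(\B_3)$. Let $(U_j)_{j\ge n}$ be adapted, with $|U_j-U_{j-1}-z_j(\theta)|\le\delta_0h_j$. Let $b\ge1$ and $x\ge U_n+2b$, and let $\sigma$ be the first good time $j>n$ with $U_j\ge x-2b$. Then $\Q_{n,\theta}(\sigma<\infty)=1$ and
\[
\Q_{n,\theta}\Big(\max_{n\le j\le\sigma}U_j\ge x-b\Big)\le CV_n\,b^{-1/4}.
\]
\end{lemma}

\begin{proof}
If $j$ is not good, then $\Q_{j,\theta}[V_{j+j_0}]\le V_j/2$. So the first good time $l'$ after $l$ satisfies $\Q_{l,\theta}(l'>l+ij_0)\le2^{-i}V_l$. The sum $Y_l=2\sum_{l<j\le l'}h_j$ bounds the variation of $U$ on $[l,l']$. Since $\Q_{l,\theta}[h_j^2]\le2K^2V_l$ for $j>l$, we get for $t\ge1$
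\begin{equation}\label{eq:exc}
\Q_{l,\theta}(Y_l\ge t)\le\Q_{l,\theta}(l'-l>t^{1/4})+\sum_{1\le j\le t^{1/4}}\Q_{l,\theta}(2h_{l+j}\ge t^{3/4})\le CV_l\,t^{-5/4}.
\end{equation}

On $G_l(I_*/4,J)$ we have $U_{l+j}-U_l\ge jI_*/2-3KJ$ for all $j$. Thus $U_j\to\infty$ and $\sigma<\infty$ almost surely. Also, there is a constant $J'$ such that, from any good time $l$, with conditional probability at least $1/2$ we have $U_{l+j}>U_l+1$ for all $j\ge J'$. Consider the number of good times at which $U$ lies in a given unit interval. It exceeds $iJ'$ with probability at most $2^{-i}$, so its mean is at most $2J'$.

Suppose that $U_j\ge x-b$ for some $j\le\sigma$. Let $l$ be the last good time in $(n,j)$, or $l=n$ if there is none. Then $U_l\le x-2b$ and $Y_l\ge x-b-U_l$. Sort the good times $l$ by the integer part of $x-2b-U_l$, and use \eqref{eq:exc}. The probability in question is at most
\[
CV_nb^{-5/4}+2J'\cdot4KC\sum_{i\ge0}(b+i)^{-5/4}.\qedhere
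\]
\end{proof}

We also use an elementary comparison. Suppose that a sequence $x$ reaches $b+\vae$, and that $|y_j-x_j|\le\vae$ up to and including the first time it does so. Then
\begin{equation}\label{eq:sand}
\kappa_{b-\vae}(x)-2\vae\le\kappa_b(y)\le\kappa_{b+\vae}(x)+2\vae .
\end{equation}
Indeed, the passage time of $y$ over $b$ lies between those of $x$ over $b-\vae$ and $b+\vae$, and at a first passage a sequence equals its running maximum.

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Step 1: reduction to the overshoot.} For $T_a$, subtract equation \eqref{eq:ode} at $n$ from the same equation at $n+m$. For $\wT_a$, do the same with \eqref{eq:os} and use \eqref{eq:bary}. By \eqref{eq:rn} and \eqref{eq:cond}, in both cases
\[
A(s_n-s_{n+m})=\sum_{k=n}^{n+m-1}\zeta_ks_k+O(a)\,s_n
\]
uniformly in $n$, with $\zeta_k\equiv1$ for $\wT_a$. Hence $s_k/s_n=1-O(m/A)$ for $n\le k\le n+m$, and
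\begin{equation}\label{eq:local}
A\,\LCPFA_{n,m}=\sum_{k=n}^{n+m-1}\zeta_k+O(a+m^2/A)
\end{equation}
uniformly in $n$. This proves (i). For (ii) we show that
\begin{equation}\label{eq:goal}
\sup_{k\ge0}\big|\EV_{k,\theta}[A/R_{T_a}\mid T_a>k]-\zeta_\theta\big|\to0
\end{equation}
for each $\theta$ as in $(\B_4)$. Fix such a $\theta$ and work under $\Pb_{k,\theta}(\,\cdot\,|T_a>k)$. All $o(1)$ terms below are uniform in $k$.

\emph{Step 2: choice of constants.} Let $0<\vae<1/2$. Choose $b\ge\vae^{-4}$ such that $|\phi_{n,\theta}(b')-\zeta_\theta|\le\vae$ for all $b'\ge b-1$ and all good $n$. By \eqref{eq:G}, there are $N$ and $N'$ such that, from any good time $n$, with conditional probability at least $1-\vae$,
\begin{equation}\label{eq:short}
Z^n_{n+N}(\theta)\ge2b+1\quad\text{and}\quad\sum_{l=1}^Nh_{n+l}\le N' .
\end{equation}
Let $\delta=\min(\delta_0,\vae/N')$, $\Gamma=\Gamma_\delta(\theta)$ and $n_1=k+\lceil\sqrt a\,\rceil$, and define
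\[
U_n=\log\int_\Gamma R_{n_1}(u)\,e^{Z^{n_1}_n(u)}\dd W(u),\qquad n\ge n_1 .
\]
By $(\B_2)$, $|U_n-U_{n-1}-z_n(\theta)|\le\delta h_n$.

\emph{Step 3: localization of the mixture.} Let $I'$ be the larger of $I_\theta/2$ and $\sup_{u\notin\Gamma}I(\theta,u)$. By compactness $I'<I_\theta$. Put $\eta=(I_\theta-I')/8$ and $J=\lceil a^{1/4}\rceil$. By \eqref{eq:cond}, with probability $1-o(1)$ we have $R_k\le a^2$ and $G_k(\eta,J)$ occurs. Suppose that this is so.

For $k\le n\le n_1$, the bound on $\sum h$ in \eqref{eq:G} gives $\log R_n\le C\sqrt a$. For $n=k+j\ge n_1$, \eqref{eq:G} gives
\begin{align*}
e^{U_n}&\ge\int_\Gamma e^{Z^k_n(u)}\dd W(u)\ge W\big(\Gamma\cap\Gamma_{\eta/K}(\theta)\big)\,e^{j(I_\theta-2\eta)-2KJ},\\
\int_{\Theta\setminus\Gamma}R_n(u)\dd W(u)&\le(a^2+j)\,e^{j(I'+2\eta)+4KJ}.
\end{align*}
For $u\in\Gamma$ we have $I(\theta,u)-\eta\ge I_\theta/2$, and so
\[
R_n(u)-R_{n_1}(u)e^{Z_n^{n_1}(u)}=e^{Z^k_n(u)}\sum_{i=n_1}^{n-1}e^{-Z^k_i(u)}\le e^{Z^k_n(u)}\sum_{i\ge\sqrt a}e^{2KJ-iI_\theta/2}.
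\]
Since $j\ge\sqrt a$ and $J=o(\sqrt a)$, these three bounds show that $R_ne^{-U_n}\to1$ uniformly in $n\ge n_1$. Thus, with probability $1-o(1)$,
\begin{equation}\label{eq:loc}
T_a>n_1,\qquad U_{n_1}\le a-2b,\qquad0\le\log R_n-U_n\le\vae\quad\text{for all }n\ge n_1 .
\end{equation}

\emph{Step 4: the passage.} On $\{U_{n_1}\le a-2b\}$, apply Lemma~\ref{lem:entr} at time $n_1$ with $x=a$. The mean of $V_{n_1}$ is bounded, by $(\B_1)$ and \eqref{eq:cond}. So, outside an event of probability $C\vae+o(1)$, relation \eqref{eq:loc} holds, $U$ stays below $a-b$ up to the good time $\sigma$, and \eqref{eq:short} holds at $n=\sigma$.

In this case $T_a>\sigma$ and $b'=a-U_\sigma\in(b,2b]$. The sequences $y_j=\log R_{\sigma+j}-U_\sigma$ and $x_j=Z^\sigma_{\sigma+j}(\theta)$ differ by at most $2\vae$ for $j\le N$. Since $\log R_{T_a}-a=\kappa_{b'}(y)$, inequality \eqref{eq:sand} gives
\[
e^{-4\vae}e^{-\kappa_{b'+2\vae}(x)}\le A/R_{T_a}\le e^{4\vae}e^{-\kappa_{b'-2\vae}(x)} .
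\]
Take expectations of the two bounds, conditioning on $\Fc_\sigma$ and using the choice of $b$. The difference in \eqref{eq:goal} is then at most $C\vae+o(1)$, with $C$ independent of $\vae$. This proves \eqref{eq:goal}.

\emph{Step 5: conclusion.} The probability $\Pb_{k,\theta}(T_a>k)$ does not depend on $\theta$. So \eqref{eq:goal} and dominated convergence give $\sup_k|\zeta_k-\zeta|\to0$. By \eqref{eq:local}, this is the first relation in \eqref{eq:headline}. Multiplying over consecutive windows gives
\[
s_n=\exp\{-(1+o(1))\,\zeta n/A+o(1)\}\quad\text{uniformly in }n\ge0 ,
\]
and the remaining assertions follow.
\end{proof}

\subsection{Minimax optimality under either constraint}

For dependent data, Shiryaev--Roberts procedures can fail to be asymptotically minimax under the ARL constraint \cite{Mei06}. The conditions above exclude this. Put $\Rc^r_{\nu,\theta}(\tau)=\EV_{\nu,\theta}[(\tau-\nu)^r|\tau>\nu]$. Suprema over $\nu$ are taken over all $\nu\ge0$ with $\Pb_\infty(\tau>\nu)>0$.

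\begin{corollary}\label{cor:minimax}
Assume $(\B_1)$--$(\B_3)$. Let $\gamma\to\infty$, and let $a\sim\log\gamma$ be such that $\EV_\infty T_a\ge\gamma$. Then, for all $\theta\in\Theta$ and $r\ge1$,
\[
\sup_{\nu}\Rc^r_{\nu,\theta}(T_a)\sim\Big(\frac{\log\gamma}{I_\theta}\Big)^r\sim\inf_{\tau:\,\EV_\infty\tau\ge\gamma}\ \sup_{\nu}\Rc^r_{\nu,\theta}(\tau).
\]
The same holds for $\wT_a$ with $a=\log\gamma$.
\end{corollary}

\begin{proof}
On $G_k(\vae,J)$ we have $\log\Lambda^k_{k+j}\ge j(I_\theta-2\vae)-2KJ+\log W(\Gamma_{\vae/K}(\theta))$. By \eqref{eq:cond}, the delay of either procedure is therefore at most $(1+o(1))a/I_\theta$ with conditional probability tending to one, uniformly in $k$. Lemma~\ref{lem:surv} gives uniform integrability, and the upper bound follows.

The lower bound adapts the argument of Lai \cite{Lai98}. Let $\EV_\infty\tau\ge\gamma$ and $L=\lfloor(1-2\vae)\log\gamma/I_\theta\rfloor$. Choose $J$ so that $G_k(\vae I_*,J)$ fails with conditional probability at most $\vae V_k$. On this event $Z^k_{k+L}(\theta)\le(1-\vae)\log\gamma+2KJ$. Hence
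\[
\Pb_{k,\theta}(k<\tau\le k+L)\le e^{2KJ}\gamma^{1-\vae}\,\Pb_\infty(k<\tau\le k+L)+\vae\,\EV_\infty[V_k;\tau>k].
\]
Sum over $k<N$, where $N$ is such that $\sum_{k<N}s_k\ge\gamma/2$. The first terms add up to at most $e^{2KJ}L\gamma^{1-\vae}=o(\gamma)$. By $(\B_1)$, the sum $S=\sum_{k<N}\EV_\infty[V_k;\tau>k]$ satisfies $S\le C+S/4+K\sum_{k<N}s_k$. So there is a $k$ with $\Pb_{k,\theta}(\tau\le k+L|\tau>k)\le C\vae+o(1)$, which gives the lower bound.
\end{proof}

If $\sup_n\LCPFA_{n,m}(\tau)\le\beta$, then $\EV_\infty\tau\ge m(1-\beta)/\beta$. Let $\beta\to0$ and $m/|\log\beta|\to\infty$, and assume $(\B_1)$--$(\B_4)$. By Theorem~\ref{th:main}, a threshold $a=\log(\zeta m/\beta)+o(1)$ meets this local constraint, with asymptotic equality at every $n$. By Corollary~\ref{cor:minimax}, the procedure is then first-order minimax under this constraint too.

\section{A uniform renewal theorem and sufficient conditions for processes with fading memory}\label{sec:ren}

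Conditions $(\B_1)$ and $(\B_2)$ are moment bounds. We now derive $(\B_3)$ and $(\B_4)$ for post-change processes that are driven by independent innovations and forget their past. No Markov property or minorization is assumed.

Let $\xi=(\xi_j)_{j\in\mathbb Z}$ be an i.i.d.\ sequence and $\xi'$ an independent copy of it. A superscript $(i)$ on a function of $\xi$ means that $\xi_i$ is replaced by $\xi'_i$, as in the dependence measure of Wu \cite{Wu05}.

\medskip\noindent$(\C_1)$ \emph{For every $\theta$, $n$ and history, a future with law $\Q_{n,\theta}$ can be generated so that $X_{n+j}$ is a function of $\xi_1,\dots,\xi_j$. For every $\theta$ there are stationary sequences $\bar z_j(u)=F_{\theta,u}(\xi_j,\xi_{j-1},\dots)$ and $\bar h_j=F_\theta(\xi_j,\xi_{j-1},\dots)$ such that, for $y=z(u)$ and for $y=h$,}
\[
\|\bar y_0\|_2\le C,\qquad\|\bar y_j-\bar y_j^{(0)}\|_2\le C\rho^j,\qquad\|y_{n+j}-\bar y_j\|_1\le C\rho^jV_n\qquad(j\ge1).
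\]

\noindent$(\C_2)$ \emph{The function $I(\theta,u)=\EV\bar z_0(u)$ satisfies $\inf_\theta I_\theta>0$ and $I(\theta,u)<I_\theta$ for $u\ne\theta$.}

\medskip\noindent$(\C_3)$ \emph{For $W$-almost every $\theta$, the law of $\Delta=\sum_{j\ge0}\big(\bar z_j^{(0)}(\theta)-\bar z_j(\theta)\big)$ is not concentrated on $d\mathbb Z$ for any $d>0$.}

\medskip
Renewal theorems for stationary functions of i.i.d.\ variables go back to Lalley \cite{Lalley86}; see \cite{Als94,Kesten74} for Markov chains. We need convergence that is uniform in the initial history, and we give a direct proof. Its resampling step is a variant of the proof of the Choquet--Deny theorem by exchangeability.

\begin{theorem}\label{th:renewal}
Conditions $(\B_1)$, $(\B_2)$, $(\C_1)$ and $(\C_2)$ imply $(\B_3)$, with $K$ enlarged if necessary. Together with $(\C_3)$ they imply $(\B_4)$, with
\begin{equation}\label{eq:zeta}
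\zeta_\theta=\frac1{I_\theta}\,\EV\big[1-e^{-\max(D_\theta,0)}\big],\qquad D_\theta=\inf_{l\ge0}\sum_{j=-l}^0\bar z_j(\theta).
\end{equation}
\end{theorem}

For independent increments, \eqref{eq:zeta} is the classical overshoot constant \cite{Wood82}.

\begin{proof}
The positive and negative parts of $\bar y_j$ obey the first two bounds in $(\C_1)$. By the Efron--Stein inequality, their sums over $1\le l\le j$ have variance at most $Cj$. Apply Chebyshev's inequality along a geometric sequence of indices with ratio close to $1$, and use the monotonicity of these sums in between. This bounds by $C_\vae/J$ the probability that $|\sum_{l=1}^j\bar y_l-j\,\EV\bar y_0|>\vae j$ for some $j\ge J$. As $\sum_{j\ge1}|y_{n+j}-\bar y_j|$ has mean at most $CV_n$, $(\B_3)$ follows.

Now fix $\theta$ as in $(\C_3)$ and drop it from the notation. Write $Z_j=Z^n_{n+j}$, and let $\bar Z_j$, $j\in\mathbb Z$, be the walk with increments $\bar z_j$ and $\bar Z_0=0$.

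\emph{Step 1: the average over levels.} Let $Z^*_j=\max_{0\le i\le j}Z_i$ and $D_j=Z_j-Z^*_{j-1}$. For $Z^*_{j-1}<t\le Z^*_j$ we have $\kappa_t(Z)=Z^*_j-t$. Hence
\[
\int_0^{Z^*_l}e^{-\kappa_t(Z)}\dd t=\sum_{j=1}^l\big(1-e^{-\max(D_j,0)}\big).
\]
The sequence $\bar D_j=\bar Z_j-\sup_{i<j}\bar Z_i$ is stationary and ergodic, and $\bar D_0=D_\theta$. We have $\bar Z_j/j\to I_\theta$ as $j\to\pm\infty$, and $\EV\sup_{j\ge0}|Z_j-\bar Z_j|\le CV_n$. So, with probability tending to one as $j\to\infty$, the maxima in $D_j$ and $\bar D_j$ are both attained at indices above $j/2$. In that case $|D_j-\bar D_j|\le\sum_{i>j/2}|z_{n+i}-\bar z_i|$. Thus $D_j-\bar D_j\to0$ and $Z^*_j/j\to I_\theta$ in probability, locally uniformly. By the ergodic theorem,
\begin{equation}\label{eq:cesaro}
\frac1L\int_0^L\phi_{n}(t)\dd t\to\zeta_\theta\quad\text{locally uniformly as }L\to\infty ,
\end{equation}
with $\zeta_\theta$ given by \eqref{eq:zeta}. This number is positive, because $\bar Z$ sets new records.

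\emph{Step 2: limits are constant.} Take any sequence of times $n_i$, histories with $V_{n_i}\le M$, and levels $x_i\to\infty$. The functions $t\mapsto e^{-t}\phi_{n_i}(x_i+t)$ are nonincreasing. By Helly's theorem we may pass to a subsequence along which $\phi_{n_i}(x_i+t)\to\Phi(t)$ for every real $t$. To prove $(\B_4)$ it suffices to show that $\Phi\equiv\zeta_\theta$.

The sequence $\Delta_j=\sum_{l\ge j}(\bar z_l^{(j)}-\bar z_l)$ is stationary and ergodic, has the marginal law of $\Delta$, and does not depend on $i$. Exchanging $\xi_j$ and $\xi_j'$ preserves the joint law of $(\xi,\xi')$, exchanges $Z$ and $Z^{(j)}$, and changes the sign of $\Delta_j$. In particular $\Delta$ is symmetric. Fix $s$ in its support and $\vae>0$. The events $E_j^\pm=\{|\Delta_j\mp s|<\vae/2\}$ have a common probability $p>0$.

Resampling $\xi_j$ does not affect increments before time $j$. So $(\C_1)$ gives
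\[
\EV\sup_{l\ge2j}\big|Z^{(j)}_l-Z_l-\Delta_j\big|\le CM\rho^j,\qquad j\ge1.
\]
For fixed $j$, both paths stay below $x_i/2$ up to time $2j$ with probability tending to one as $i\to\infty$. Apply \eqref{eq:sand} to $Z^{(j)}$ and $Z+s$ from time $2j$ on. On $E_j^+$, outside an event of probability $CM\rho^j/\vae+o(1)$, this gives $\kappa_{x_i+t}(Z^{(j)})\le\kappa_{x_i+t-s+\vae}(Z)+2\vae$. Therefore
\begin{align*}
\EV\big[e^{-\kappa_{x_i+t}(Z)};E_j^-\big]&=\EV\big[e^{-\kappa_{x_i+t}(Z^{(j)})};E_j^+\big]\\
&\ge e^{-2\vae}\,\EV\big[e^{-\kappa_{x_i+t-s+\vae}(Z)};E_j^+\big]-CM\rho^j/\vae-o(1).
\end{align*}
Average over $1\le j\le J$. Let $i\to\infty$, and then $J\to\infty$. The averages of the indicators of $E_j^+$, and of $E_j^-$, converge to $p$ in $L^1$. We obtain
\[
p\,\Phi(t)\ge p\,e^{-2\vae}\,\Phi(t-s+\vae).
\]
Let $\vae\downarrow0$, and apply the same argument to $-s$. It follows that the right-continuous version of $\Phi$ has period $s$. By $(\C_3)$ these periods generate a dense subgroup of $\mathbb R$, so this version is constant. Since $e^{-t}\Phi(t)$ is monotone, $\Phi$ itself is constant.

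\emph{Step 3: the value of the constant.} Apply Lemma~\ref{lem:entr} to the LLR itself, with $x=x_i$. Outside an event of probability $CMb^{-1/4}$, the level $x_i$ has not been reached by the good time $\sigma$, and the remaining distance $b'$ lies in $(b,2b]$. Conditioning on $\Fc_\sigma$ gives
\[
\Big|\frac1L\int_0^L\phi_{n_i}(x_i+t)\dd t-\zeta_\theta\Big|\le CMb^{-1/4}+\sup\Big|\frac1L\int_{b'}^{b'+L}\phi_n(t)\dd t-\zeta_\theta\Big| ,
\]
where the supremum is over all histories with $V_n\le4K$ and all $b'\in(b,2b]$. Let $i\to\infty$, then $L\to\infty$ using \eqref{eq:cesaro}, and then $b\to\infty$. This gives $\Phi\equiv\zeta_\theta$.
\end{proof}

\section{Examples}\label{sec:ex}

In Examples~\ref{ex:rca}--\ref{ex:hmm} the pre-change parameter is $\theta_0$, the set $\Theta$ is compact and does not contain $\theta_0$, and $W$ is arbitrary with support $\Theta$. We verify the hypotheses of Theorem~\ref{th:renewal}, so that \eqref{eq:headline} holds with the constant given by \eqref{eq:zeta}. The first two examples contain the models considered in \cite{PT19}.

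\begin{example}[Multivariate autoregression with random coefficients]\label{ex:rca}
Let $X_n=(\theta_0+B_n)X_{n-1}+w_n$ in $\mathbb R^p$, with the matrix $\theta_0$ replaced by $\theta$ after the change, and let $\EV|X_0|^2<\infty$. The matrices $B_n$ and the vectors $w_n$ form independent i.i.d.\ centered Gaussian sequences with nonsingular covariances. Assume that $u\otimes u+\EV[B_1\otimes B_1]$ has spectral radius less than one for $u\in\Theta\cup\{\theta_0\}$.

The products $\Pi_j=(u+B_j)\cdots(u+B_1)$ satisfy $\EV\|\Pi_j\|^2\le C\rho^{2j}$ uniformly in $u$, for some $\rho<1$. This gives $(\B_1)$ with $V_n=1+|X_n|^2$. The covariance matrix $\Sigma(x)$ of $B_1x+w_1$ is quadratic in $x$, and its eigenvalues lie between $c(1+|x|^2)$ and $C(1+|x|^2)$. Writing $|y|_x^2=y^\top\Sigma(x)^{-1}y$, we have
\[
z_n(u)=\tfrac12|X_n-\theta_0x|_x^2-\tfrac12|X_n-ux|_x^2,\qquad x=X_{n-1}.
\]
So $(\B_2)$ holds with $h_n=C\{1+|X_n|^2/(1+|X_{n-1}|^2)\}$. After the change, regard $z_n(u)$ and $h_n$ as functions of $x$ and $\xi_n=(B_n,w_n)$. These functions and their $x$-gradients are bounded by $C(1+|\xi_n|^2)$. Two solutions driven by the same innovations differ by $\Pi_j$ times their initial difference. Hence $(\C_1)$ holds, with the bars referring to the stationary solution $\bar X_j$.

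Both $I_\theta$ and $I_\theta-I(\theta,u)$ have the form $\frac12\EV|(\theta-v)\bar X_0|^2_{\bar X_0}$, with $v=\theta_0$ and $v=u$ respectively. This is at least $c\|\theta-v\|^2$, because $\bar X_0$ is the sum of $w_0$ and an independent vector bounded in $L^2$. So $(\C_2)$ holds.

Given $\xi$, the variable $\Delta$ is a continuous function of $y=\bar X_0^{(0)}$, which has a positive conditional density. The term $j=0$ is affine in $y$, with gradient $\Sigma(\bar X_{-1})^{-1}(\theta-\theta_0)\bar X_{-1}$, which is almost surely nonzero. The sum of the other terms is bounded by
\[
C\sum_{j\ge1}(1+|\xi_j|^2)\min\{1,\|\Pi_{j-1}\|\,|y-\bar X_0|\}=o(|y|)\qquad(|y|\to\infty).
\]
So this continuous function is not constant, and $(\C_3)$ holds.
\end{example}

\begin{example}[Change in the coefficients of an ARMA model]\label{ex:arma}
Let $u$ list the coefficients of two polynomials $\alpha_u$ and $\beta_u$ with constant term $1$ and no zeros in $|w|\le1$. Suppose that distinct points of $\Theta\cup\{\theta_0\}$ give distinct ratios $\alpha_u(w)/\beta_u(w)=\sum_j\pi_j(u)w^j$. With $X_n=0$ for $n\le0$, define the residuals $e_n(u)=\sum_{j\ge0}\pi_j(u)X_{n-j}$. The model is that $e_n(\theta_0)$ for $n\le\nu$, and $e_n(\theta)$ for $n>\nu$, are i.i.d.\ standard normal. Then $z_n(u)=\{e_n(\theta_0)^2-e_n(u)^2\}/2$. The case $\beta_u\equiv1$ is the AR($p$) model.

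By Cauchy's estimates there is $\varrho<1$ such that the coefficients of $\alpha_u/\beta_u$ and $\beta_u/\alpha_u$, and their Lipschitz constants in $u$, are $O(\varrho^{2j})$. Put $N_n=\sum_{j\ge0}\varrho^j|X_{n-j}|$. Under $\Q_{n,\theta}$, including $\theta=\infty$, the observation $X_{n+j}$ is the moving average of $\xi_1,\dots,\xi_j$ plus a remainder of size at most $Cj\varrho^{2j}N_n$. Conditions $(\B_1)$, $(\B_2)$ and $(\C_1)$ follow with $V_n=1+N_n^4$ and $h_n=CN_n^2$.

The stationary residual is $\bar e_j(u)=\xi_j+\sum_{l\ge1}b_l(u)\xi_{j-l}$, and all the $b_l(u)$ vanish only when $u=\theta$. Thus $I_\theta-I(\theta,u)=\frac12\sum_lb_l(u)^2$, and $I_\theta=\frac12\sum_lb_l(\theta_0)^2$ is positive and continuous in $\theta$. This is $(\C_2)$. Given $\xi$, the variable $\Delta$ is a quadratic polynomial in $\xi_0'$ with leading coefficient $I_\theta$, so $(\C_3)$ holds.
\end{example}

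\begin{example}[Hidden Markov models]\label{ex:hmm}
Let $u$ consist of a transition matrix with positive entries on a finite set of hidden states, and a mean $\mu_u(s)$ for each state. In state $s$ the observation is $\mathcal N(\mu_u(s),1)$. Let $f_{u,n}$ be the one-step predictive density of this model, started from the uniform distribution, and let $\psi_n=f_{\theta_0,n}$. Suppose that distinct points of $\Theta\cup\{\theta_0\}$ give distinct stationary laws of the observations.

In Hilbert's projective metric, reweighting by the emission densities is an isometry. The transition matrices have images of bounded diameter and contract by a common factor $\varrho<1$ (Birkhoff's theorem, see \cite{Seneta}). So changing $X_{n-j}$ by $t$ changes $z_n(u)$ by at most $C\varrho^j|t|$. Changing all observations before time $n-j$ arbitrarily changes it by at most $C\varrho^j$. The same contraction gives $(\B_2)$ with $h_n=C\sum_{j<n}\varrho^j(1+|X_{n-j}|)$, and $(\B_1)$ holds with $V_n=1+h_n^2$.

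Let $\xi_j$ consist of the Gaussian noise and a uniform variable that drives the hidden chain. Arrange that the chain moves to a fixed state whenever the uniform variable is below a constant $c>0$. Two hidden paths then coalesce geometrically fast, which gives $(\C_1)$. Two stationary hidden Markov processes of this kind with different laws have a positive Kullback--Leibler divergence rate \cite{Leroux92}. Both $I_\theta$ and $I_\theta-I(\theta,u)$ are such rates. Also $I_\theta$ is continuous, being the uniform limit of $j^{-1}\EV_{0,\theta}Z^0_j(\theta)$. So $(\C_2)$ holds.

Suppose that $\Delta\in d\mathbb Z$ almost surely. Regard $\bar z_j(\theta)$ as a function of the two-sided observation sequence $x$. Let $\Psi(x,y)$ be the total change in these terms when $x_0$ is replaced by $y$. By the bounds above, $\Psi$ is continuous in the product topology. On the event that both uniform variables at time $0$ are below $c$, we have $\Delta=\Psi(\bar X,\bar X_0^{(0)})$, and the argument has full support. By connectedness, $\Psi\equiv0$. Changing $x_1,\dots,x_l$ one at a time now shows that, for a fixed past, the oscillation of $\sum_{j=1}^l\bar z_j(\theta)$ is bounded uniformly in $l$. This sum is the logarithm of a ratio of two probability densities, so it is itself bounded. That contradicts $I_\theta>0$, and $(\C_3)$ holds.
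\end{example}

\begin{example}[The renewal condition cannot be omitted]\label{ex:counter}
Let the observations be independent, uniform on $[0,1]$ before the change and uniform on $[0,e^{-c_n}]$ after it, where
\[
c_n=1+\frac{\sin(\log n)}{\log(n+e^2)} .
\]
Since $c_n\to1$, conditions $(\B_1)$--$(\B_3)$, $(\A_1)$ and $(\A_2(r))$ hold with $V_n\equiv1$ and $I_\theta=1$.

Let $N$ be the length of the current run of observations with $X_l\le e^{-c_l}$. Then $R_n=\sum_{i=1}^N\exp(c_{n-i+1}+\dots+c_n)$. For fixed $t>0$ and $l=tA+O(a)$, we have $c_l=1+\{\sin(a+\log t)+o(1)\}/a$. At such times the threshold is crossed when $N=a+O(1)$, and in this range
\[
\log R_n=N+\sin(a+\log t)+\log\frac e{e-1}+o(1).
\]
Pass to a subsequence along which $a$ converges modulo $1$ and modulo $2\pi$. For some constants $\alpha$ and $\alpha'$, and all but countably many $t$,
\[
\zeta_{\lfloor tA\rfloor}\to\lambda(t)=\exp\big\{-\operatorname{frac}\big(\alpha'+\sin(\alpha+\log t)\big)\big\},
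\]
where $\operatorname{frac}$ is the fractional part. By Theorem~\ref{th:general}, the limit law of $T_a/A$ has the hazard rate $\lambda$, which oscillates between $1/e$ and $1$. By convergence of types, no rescaling of $T_a$ is asymptotically exponential along any sequence of thresholds. The calibrated procedure does have an asymptotically constant false alarm rate in this model, by Theorem~\ref{th:main}(i).
\end{example}

\section{Remarks}\label{sec:rem}

1. Under $(\B_1)$--$(\B_4)$ the two measures of false alarms are interchangeable for the WSR procedure:
\[
\sup_{n\ge0}\LCPFA_{n,m}(T_a)\sim\inf_{n\ge0}\LCPFA_{n,m}(T_a)\sim m/\EV_\infty T_a .
\]
The constant \eqref{eq:zeta} is an expectation under the stationary post-change law, so estimating it involves no rare events. The calibrated procedure needs no constant at all. For example, suppose that $\Theta$ is a single point and that $z_n=v_n\xi_n-v_n^2/2$ under $\Pb_\infty$, with $v_n>0$ predictable and $\xi_n$ conditionally standard normal. While $1+R_{n-1}<A$, the rule stops when $\xi_n\ge x$, where $x$ solves $(1+R_{n-1})\Pb(\xi_1\ge x-v_n)=A\,\Pb(\xi_1\ge x)$.

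2. The proof of Theorem~\ref{th:general}(i) uses only that $R_\tau\ge A$ when the procedure stops. It therefore applies without change to weighted CUSUM rules and to their window-limited versions.

3. Theorem~\ref{th:general}(i) and Theorem~\ref{th:cal} hold for every model. Theorem~\ref{th:main} requires a compact parameter set, geometric stability, and post-change densities that do not depend on the change point. Its part (ii) gives no rate of convergence and does not cover lattice log-likelihood ratios. Part (i) has neither of these last two restrictions.

\end{document}
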